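\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Definition}{Definition}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\setm}{\smallsetminus}
\newcommand{\Mid}{\operatorname{Mid}}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2mm}}
\newcommand{\bx}{\hspace*{\fill}$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Convexity of Maps without Length:\\ A Local-to-Global Principle via Degree Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We correct and strengthen the metric-free
Local-to-Global Principle of Rump and Santoso. A separation hypothesis on the
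map turns out to be indispensable. Granted this, the regularity and finiteness
assumptions on the target can be removed, and the two axioms of a geodesic
manifold can be replaced by compactness conditions on geodesics. For a
convexity space which is locally compact, or in which finite sets have compact
closed convex hulls, local convexity implies convexity if and only if
overlapping segments join to segments. Counterexamples show that the principle
fails for general convexity spaces, and even for compact ones.}

\section*{Introduction}

A closed, connected, locally convex subset of $\R^n$ is convex. This theorem
of Tietze \cite{Ti} and Nakajima \cite{Na}, extended to topological vector
spaces by Klee \cite{Kl}, has a version for maps, which Condevaux, Dazord, and
Molino \cite{CDM} used to reprove the convexity theorem for momentum maps
\cite{At,GS}. The version for maps became known as the Lokal-global-Prinzip
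\cite{HNP}. It was developed further by Bjorndahl and Karshon \cite{BK}, and
by Birtea, Ortega, and Ratiu \cite{BOR}, whose targets are complete locally
compact length spaces. For subsets of CAT$(\kappa)$-spaces, see \cite{BW,RC}.

Rump and Santoso \cite{RS} freed the principle from the metric. Their target
$Y$ is covered by {\em convexity spaces}, in which two points span a segment
depending continuously on them. They call $Y$ a {\em geodesic manifold} if it
satisfies two axioms. The first, (G1), says that finite sets have compact
closed convex hulls. The second, (G2), says that a compact space which is
\'etale over $Y$ and generated by two points is an arc between them. If the
charts are also regular and star-finite, $Y$ is a {\em geodesic $q$-manifold}.
A locally convex map $f\colon X\ra Y$ has a canonical factorization through a
local embedding $f^\#\colon X^f\ra Y$. The main theorem of \cite{RS}
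(Theorem~3) asserts that $f(X)$ is {\em weakly convex}, i.e.\ that any two of
its points are joined by a geodesic in $f(X)$, whenever $X$ is connected,
$f^\#$ is closed, and $Y$ is a geodesic $q$-manifold.

This statement has to be corrected before it can be improved. It fails for the
map $z\mapsto z^2+z$ from the closed unit disc to $\C$ (Example~1). The proof
in \cite{RS} uses that $X^f$ is a Hausdorff space, and this must be assumed.
We improve the corrected theorem as follows.

First, regularity and star-finiteness are superfluous, so the principle holds
for every geodesic manifold. Moreover, $f^\#$ need only be {\em semiproper},
which means that preimages of compact sets have compact components.

Our main concern is (G2). This axiom postulates the geodesic that one is
looking for, and it refers to all compact \'etale spaces over $Y$. We replace
it by the weaker condition (G2$'$) that the spaces in question contain no
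endless geodesic ray. It holds, in particular, if $Y$ is {\em disprisoning},
i.e.\ if no such ray stays in a compact subset of $Y$.

Finally, if $Y$ is locally compact and disprisoning, (G1) can be replaced by
{\em pseudoconvexity}: the geodesics with end points in a compact set stay in
a compact set. Altogether, we obtain (Theorem~\ref{t2}) the

\head{Lokal-global-Prinzip.} {\it Let $Y$ be a Hausdorff space with an atlas
of convexity spaces. Assume that $Y$, or a covering space of $Y$,
\begin{enumerate}
\item satisfies {\rm (G1)} and {\rm (G2$'$)}, or
\item is locally compact, pseudoconvex, and disprisoning.
\end{enumerate}
Let $f\colon X\ra Y$ be a locally convex map on a connected space such that
$X^f$ is Hausdorff and $f^\#$ is closed, or merely semiproper. Then $f(X)$ is
weakly convex.}

\medskip
If $Y$ is itself a convexity space, either locally compact or subject to (G1),
we get an exact criterion (Theorem~\ref{t3}): all such images are convex if
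and only if $Y$ is {\em straight}, a condition on four points. It is natural
to hope that weak convexity holds in every convexity space. We disprove this
twice, for a straight metrizable convexity space (Example~6), and for a
compact metrizable one (Example~7).

The proof rests on a Hopf-Rinow theorem without length (Theorem~\ref{t1}).
Geodesics from $x$ to $p$ arise as fixed points of a set-valued version of
Birkhoff's midpoint map, and we count them modulo~2. The count does not depend
on $p$. For $p=x$, each non-constant loop cancels against its reverse, so the
count is~1. Pseudoconvexity and disprisonment are taken from Beem and Parker
\cite{BP}, who deduced geodesic connectedness for affine manifolds without
conjugate points. Costa e Silva and Flores \cite{CF1,CF2} treat conjugate
points by lifting paths through the exponential map, under a hypothesis weaker
than its properness. What is new in Theorem~\ref{t1} is that no exponential
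map is needed: geodesics may end or branch, and the space need not be finite
dimensional or metrizable.

\section{Convexity spaces and immersions}

Compact and locally compact spaces are understood to be Hausdorff. A {\em
convexity space} (\cite{RS}, Definition~1) is a Hausdorff space in which a
{\em segment} $[a,b]$ is assigned to each pair of points, subject to the
conditions below. A subset is {\em convex} if it contains $[a,b]$ along with
$a$ and $b$. It is required that $[a,b]$ is convex and minimal among the
connected sets containing $a$ and $b$, that the convex open sets form a basis,
and that $\{(a,b)\mid [a,b]\subset N\}$ is open for each open set $N$.

We use the following facts from \cite{RS}, Propositions~1--3. A segment
$[a,b]=[b,a]$ is a compact linear continuum with end points $a,b$. It carries
the order topology, and its closed intervals are segments. The closure of a
convex set is convex.

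\begin{lem}\label{l1}
In a convexity space, the relation $z\in[a,b]$ is closed, and the union of the
segments with end points in a given compact set is compact. For a continuous
pseudometric $d$, the $d$-diameter of $[a,b]$ is a continuous function of
$(a,b)$.
\end{lem}

\pf The first two assertions, and the upper semicontinuity of the diameter,
hold for every upper semicontinuous map with compact values in a Hausdorff
space. It remains to show that an open neighbourhood $N$ of $z\in[a,b]$ meets
$[a',b']$ for all $(a',b')$ near $(a,b)$. This is clear if $z=a$ or $z=b$, so
we may assume that $a,b\notin N$. Enclose the disjoint compact sets
$[a,z]\setm N$ and $[z,b]\setm N$ in disjoint open sets $N_1$ and $N_2$. For
$(a',b')$ near $(a,b)$, the connected set $[a',b']$ lies in
$N_1\cup N\cup N_2$ and meets $N_1$ and $N_2$. Hence it meets $N$. \bx

\begin{Definition}\rm
By a {\em manifold} we mean a Hausdorff space covered by open convexity
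spaces, the {\em charts}, such that convex open subspaces of charts are
charts, and
\begin{enumerate}
\item[(A)] two charts containing a point $z$ have the same segments between
points sufficiently close to $z$.
\end{enumerate}
A subset is {\em convex} if it meets every chart in a convex set. It is {\em
locally convex} if each of its points lies in a chart which it meets in a
convex set. A family of charts is {\em coherent} if any two members have the
same segments between all their common points.
\end{Definition}

This is the local convexity structure of \cite{RS}, with the compatibility (A)
made explicit. For geodesic manifolds, (A) is automatic (see the remark after
Lemma~\ref{l4}). Intersections, closures (\cite{RS}, Proposition~6), and
components of convex sets are convex. A convexity space is regarded as a
manifold with its convex open sets as charts.

\begin{lem}\label{l2}
A compact subset $Q$ of a locally compact manifold is covered by a finite
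coherent family of relatively compact charts.
\end{lem}

\pf Choose finitely many charts $V_j$ and compact sets $K_j\subset V_j$ whose
interiors cover $Q$. For $z\in Q$, fix $j(z)$ with $z$ interior to $K_{j(z)}$.
By (A), there is a chart $W_z$ with $z\in W_z\subset K_{j(z)}$ which misses
$K_j$ if $z\notin K_j$, and is a convex subspace of $V_j$ if $z\in K_j$. If
$W_{z'}$ meets $W_z$, then $z'\in K_{j(z)}$, so both are convex subspaces of
$V_{j(z)}$. Now take a finite subcovering. \bx

\begin{Definition}\rm
An {\em immersion} into a manifold $Y$ is a continuous map $e\colon C\ra Y$,
where $C$ is a Hausdorff space covered by open sets which are mapped
homeomorphically onto convex subsets of charts. All such open sets, with the
segments pulled back from $Y$, make $C$ into a manifold. We call $e$ {\em
\'etale} if, in addition, $e$ is closed and $C$ is connected. An \'etale map
is {\em generated} by $F\subset C$ if no proper closed connected convex subset
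of $C$ contains $F$.
\end{Definition}

For Hausdorff spaces $C$, this agrees with \cite{RS}, Definition~6. Immersions
are closed under composition, their fibers are discrete, and preimages of
convex sets under them are convex.

\begin{Definition}\rm
A {\em geodesic} in a manifold $M$ is an immersion of a compact linear
continuum, possibly a point. A {\em ray} is an immersion of a linear continuum
with a first but no last element, which has no limit at the open end. We call
$M$ {\em disprisoning} if no compact set contains a ray, and {\em
pseudoconvex} if for every compact set $P$, some compact set contains all
geodesics with end points in $P$.
\end{Definition}

Geodesics will be produced as follows. Let $a_0,a_1,a_2,\ldots$ be a finite or
infinite sequence such that any three consecutive terms lie in a member of a
fixed coherent family, and
\begin{equation}\label{chain}
a_{i-1}\ne a_i,\qquad a_i\in[a_{i-1},a_{i+1}]
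\end{equation}
whenever the terms are defined. The concatenation of the segments
$[a_{i-1},a_i]$ is then an immersion, since it maps any two consecutive pieces
homeomorphically onto a segment.

\begin{prop}\label{p1}
If $e\colon C\ra Y$ is an immersion and $Y$ is disprisoning, then $C$ is
disprisoning.
\end{prop}

\pf Let $\rho$ be a ray in a compact subset of $C$. Since $e\rho$ is not a
ray, it has a limit $y$. The cluster points of $\rho$ at the open end form a
non-empty connected subset of the discrete space $e^{-1}(y)$. So there is just
one of them, and $\rho$ converges, a contradiction. \bx

\section{Admissible maps}

A continuous map $f\colon X\ra Y$ into a manifold is {\em locally convex} if
each point has an open neighbourhood $U$ such that $U\ra f(U)$ is open and
$f(U)$ is a convex subset of a chart. Let $X^f$ be the quotient of $X$ in
which two points of a fiber are identified if their neighbourhood filters have
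the same image. By \cite{RS}, Propositions~5 and~7, we have $f=f^\#q^f$, where
$q^f\colon X\ra X^f$ is an open surjection, and $f^\#$ is an immersion except
that $X^f$ may fail to be Hausdorff. This exception matters.

\head{Example 1.} Let $X$ be the closed unit disc, $Y=\C$, and $f(z)=z^2+z$.
On the interior of $X$ the map $f$ is open, hence locally convex. At
$z=e^{it}$ we have $f'(z)\ne0$ and
$$\operatorname{Re}\Bigl(1+\frac{zf''(z)}{f'(z)}\Bigr)
=\frac{9+6\cos t}{|2z+1|^2}>0 .$$
So the curve $f(e^{it})$ has positive curvature, and $f$ is locally convex at
the boundary as well. Since $X$ is compact, $f$ and $f^\#$ are closed. For
$\cos t=-\frac14$, the points $f(e^{\pm it})$ have the midpoint $-\frac98$.
But both solutions of $z^2+z=-\frac98$ satisfy $|z|^2=\frac98$. Thus $f(X)$ is
not convex.

\medskip
The gap in \cite{RS} lies in Proposition~9, from which the Hausdorff property
is derived. There (G2) is applied to a segment with a doubled end point. Such
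a non-Hausdorff space exists over every non-degenerate segment, so (G2) cannot
be allowed to cover it.

\begin{Definition}\rm
An immersion $e\colon C\ra Y$ is {\em semiproper} if the components of
$e^{-1}(K)$ are compact for every compact set $K\subset Y$. A map
$f\colon X\ra Y$ is {\em admissible} if $f=eq$ with a continuous surjection
$q$ and a semiproper immersion $e$.
\end{Definition}

The next proposition takes the place of regularity and star-finiteness. Its
proof follows the pattern of the Va\u{\i}n\v{s}te\u{\i}n-Michael lemma on
closed maps \cite{Mi}.

\begin{prop}\label{p2}
Every closed immersion $e\colon C\ra Y$ is semiproper.
\end{prop}

\pf Let $K$ be compact, and let $D$ be a component of $e^{-1}(K)$ with more
than one point. The map $D\ra K$ is closed, so it suffices to show that its
fibers are finite. Fix $y\in K$ and a chart $V\ni y$. By (A), each
$c\in e^{-1}(y)$ has an open neighbourhood $U_c$ mapped homeomorphically onto
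a convex subset of $V$. If $z\in U_c\cap U_{c'}$, the lifts of $[e(z),y]$ to
$U_c$ and to $U_{c'}$ agree at $e(z)$. The set where they agree is open since
$e$ is locally injective, and closed since $C$ is Hausdorff. Hence $c=c'$. So
the $U_c$ are pairwise disjoint.

As $e$ is closed, $y$ has a compact neighbourhood $N$ in $K$ with
$e^{-1}(N)\subset\bigcup U_c$. Suppose that $c_1,c_2,\ldots$ are distinct
points of $D\cap e^{-1}(y)$. The set $D\cap U_{c_k}\cap e^{-1}(N)$ is a
neighbourhood of $c_k$ in $D$, hence infinite. Choose points $z_k$ in these
sets with pairwise distinct images. They lie in the closed set $e^{-1}(N)$,
and each $U_c$ contains at most one of them. Therefore, every subset of
$\{z_1,z_2,\ldots\}$ is closed. So the $e(z_k)$ form an infinite closed
discrete subset of $K$, which is impossible. \bx

Thus a locally convex map $f$ is admissible if $X^f$ is Hausdorff and $f^\#$
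is closed or semiproper. One may also factor through the space of components
of the fibers, as in \cite{CDM,HNP,BOR}.

\head{Example 2.} Attach a circle to $[0,\infty)$ at each integer. The
resulting graph is a manifold, with small open subtrees as charts. Consider
the path which, for $n=1,2,\ldots$ in turn, runs from $0$ to $n$, around the
circle at $n$, back to $0$, and around the circle at $0$. It is a semiproper
immersion of a half-line which is not closed.

\section{An index modulo two}

We use Alexander-Spanier cohomology with coefficients in $\F_2$, and write
$H_c^*$ for compact supports. A compact space is {\em acyclic} if it has the
cohomology of a point. A {\em Vietoris map} is a proper surjection between
locally compact spaces with acyclic fibers. By the Vietoris-Begle theorem
(\cite{Sp}, 6.9.15, applied to the one-point compactifications), it induces an
isomorphism on $H_c^*$. Hence composites of Vietoris maps are Vietoris maps,
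and finite products of acyclic spaces are acyclic.

\begin{lem}\label{l3}
A non-empty compact convex subset $A$ of a convexity space is acyclic.
\end{lem}

\pf A segment is acyclic, since each open covering of it is refined by a
finite chain of intervals whose nerve is a path. Fix $a\in A$, and let
$T:=\{(b,z)\in A\times A\mid z\in[a,b]\}$. By Lemma~\ref{l1}, the first
projection $T\ra A$ is a Vietoris map. So its sections $b\mapsto(b,a)$ and
$b\mapsto(b,b)$ induce the same map in cohomology. Composing with the second
projection, we see that the identity of $A$ and a constant map do so, too. \bx

We recall the degree defined by means of Vietoris maps (cf.\ \cite{Go}). Let
$P$ be compact, $E$ a real vector space of dimension $k$, and
$U\subset P\times E$ open. Let $\pi\colon\Gamma\ra U$ be a Vietoris map, and
$F\colon\Gamma\ra E$ a continuous map with compact zero set $Z$. The image of
the generator under
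\begin{equation}\label{deg}
\begin{split}
H^k(E,E\setm\{0\})&\stackrel{F^*}{\longrightarrow}H^k(\Gamma,\Gamma\setm Z)
\ra H^k_c(\Gamma)\\
&\cong H^k_c(U)\ra H^k_c(P\times E)\cong H^0(P)
\end{split}
\end{equation}
is a locally constant function $\deg(\pi,F)\colon P\ra\F_2$. By naturality,
its value at $p$ is the degree of the data restricted to $p$, and this is $0$
if no zero lies over $p$. For the same reason, the degree is unchanged if $U$
is shrunk to an open set containing $\pi(Z)$, or if $\Gamma$ is replaced by a
closed subspace on which $\pi$ is still a Vietoris map onto $U$. If $P$ is a
point and $F=\pi-\xi_0$ with $\xi_0\in U$, the degree is $1$.

The following is an instance of Borel's localization method \cite{Bo}.

\begin{prop}\label{p3}
Let $P$ be a point. Let $\Z/2$ act on $\Gamma$, and linearly on $E$, such that
$U$ is invariant and $\pi,F$ are equivariant. Denote fixed sets, and
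restrictions to them, by a superscript $+$. If $\pi^+\colon\Gamma^+\ra U^+$ is
a Vietoris map, then $\deg(\pi,F)=\deg(\pi^+,F^+)$.
\end{prop}

\pf Let $S$ be the $k$-sphere with the antipodal action and $B$ its quotient.
For a space $T$ with involution, put $T_S:=(T\times S)/(\Z/2)$. Then $E_S$ is
a vector bundle over $B$, and its Thom class $\theta$ generates
$H^k_c(E_S)\cong\F_2$. The map $\pi_S$ is a Vietoris map, and the preimage of
the zero section under $F_S$ is compact. So the construction (\ref{deg})
carries $\theta$ to a class $\delta\theta\in H^k_c(E_S)$ with
$\delta\in\F_2$. Restriction to a fiber gives $\delta=\deg(\pi,F)$.

Now restrict to $E^+\times B$, over which the data contain the product of
$(\pi^+,F^+)$ with $B$ as a closed subspace. The bundle $E_S$ is the sum of
$E^+\times B$ and $j\le k$ copies of the tautological line bundle. Hence
$\theta$ restricts to $\theta^+\times\omega^j$, where $\theta^+$ is the
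generator for $E^+$, and $\omega$ generates $H^1(B)$. Naturality gives
$\delta\,\theta^+\times\omega^j=\deg(\pi^+,F^+)\,\theta^+\times\omega^j$. As
$\omega^j\ne0$, the assertion follows. \bx

For the rest of this section, let $R$ be a compact subset of a locally compact
manifold $M$.

\begin{Definition}\rm
A {\em system} in $s$ variables over a compact space $P$ consists of an open
set $O\subset P\times M^s$ and a compact set $G\subset P\times R^s\times R^s$
with the following properties. For $(p,a)\in O$, the set
$G(p,a):=\{z\mid(p,a,z)\in G\}$ is a product of $s$ segments. Every {\em
solution}, i.e.\ every $(p,a)$ with $(p,a,a)\in G$, belongs to $O$.
\end{Definition}

To define an index, we pass to finite dimensions. Cover $R$ as in
Lemma~\ref{l2}, and let $R'$ be the closure of the union of these charts. A
{\em mesh} consists of compact convex subsets $A_1,\ldots,A_l$ of these
charts, and a continuous map $g=(g_j)\colon M\ra[0,1]^l$ such that $g_j$
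vanishes outside $A_j$ and $\max_j g_j=1$ on $R$. Points of $R$ have
arbitrarily small compact convex neighbourhoods. So there are arbitrarily {\em
fine} meshes: the sets $A_j\times A_j$ can be put into any neighbourhood of
the diagonal of $R'\times R'$. Define
$$\Omega:=\{\xi\in\R^l\mid |\xi-g(a)|_\infty<\tfrac12\mbox{ for some }a\in R\},
\qquad r(\xi):=\bigcap_{\xi_j>1/2}A_j\quad(\xi\in\Omega).$$
If $|\xi-g(a)|_\infty<\frac12$ with $a\in R$, then at least one $\xi_j$
exceeds $\frac12$, and $a\in r(\xi)$. By coherence and Lemma~\ref{l3},
$r(\xi)$ is acyclic. Furthermore, $r(\xi')\subset r(\xi)$ for all $\xi'$ near
$\xi$. In particular, $r$ has a closed graph. We apply $g$ and $r$ to
$s$-tuples componentwise. For a system $(O,G)$, put
\begin{equation}\label{data}
\begin{split}
U&:=\{(p,\xi)\in P\times\Omega^s\mid\{p\}\times r(\xi)\subset O\},\\
\Gamma&:=\{(p,\xi,a,z)\mid(p,\xi)\in U,\ a\in r(\xi),\ z\in G(p,a)\},\\
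\pi(p,\xi,a,z)&:=(p,\xi),\qquad F(p,\xi,a,z):=\xi-g(z).
\end{split}
\end{equation}
Then $U$ is open in $P\times\R^{ls}$. Forgetting first $z$ and then $a$, we
write $\pi$ as a composite of two Vietoris maps. We call $\deg(\pi,F)$ the
{\em index} of the system.

\begin{prop}\label{p4}
For finitely many given systems, the following hold for every sufficiently
fine mesh.
\begin{enumerate}
\item The index is defined, and it is $0$ for a system without solutions.
\item Two systems $(O',G')$ and $(O,G)$ with $O'\subset O$ and $G'\subset G$
have the same index, provided that $O'$ contains all solutions of $(O,G)$.
\item If $P$ is a point, $b\in O$, and $G(a)=\{b\}$ for all $a\in O$, the
index is $1$.
\end{enumerate}
\end{prop}

\pf The set $Z_0:=\{(p,a,z)\in G\mid a\in r(g(z))\}$ is compact. If
$(p,a,z)\in Z_0$ and $b\in r(g(z))$, then for each $i$, the points
$a_i,b_i,z_i$ lie in a common $A_j$. On the other hand, the compact set
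$$\{(p,a,z,b)\in G\times(R')^s\mid(p,b)\notin O\}$$
does not depend on the mesh and has no point with $a=z=b$. For a fine mesh, it
follows that $(p,g(z))\in U$ for all $(p,a,z)\in Z_0$. So the zero set of $F$
is the compact set $\{(p,g(z),a,z)\mid(p,a,z)\in Z_0\}$. If there are no
solutions, then $Z_0$ is empty for a fine mesh, by the compactness of $G$.
This proves (a).

In (b), the pair $(O',G)$ is a system, with the same zero set as $(O,G)$.
Passing from $(O,G)$ to $(O',G)$ shrinks $U$, and passing on to $(O',G')$
replaces $\Gamma$ by a closed subspace. Neither step changes the degree. In
(c), we have $F=\pi-g(b)$, and $g(b)\in U$ since $(b,b)\in Z_0$. \bx

We shall not need to compare different meshes.

\section{Geodesic connectedness}

\begin{thm}\label{t1}
Let $M$ be a connected, locally compact, pseudoconvex, disprisoning manifold.
Then any two points of $M$ are joined by a geodesic.
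\end{thm}

\pf Suppose that no geodesic joins $x$ and $y$. Finitely many segments form a
compact connected set $P$ with $x,y\in P$. Let $Q\supset P$ be a compact set
containing all geodesics with end points in $P$. Cover $Q$ by charts $W_j$ as
in Lemma~\ref{l2}, and let $R$ be the closure of their union. All segments
below are taken in these charts.

\medskip\noindent{\it Step 1: Midpoints.}
Choose continuous functions $\varphi_j\colon M\ra[0,4]$, vanishing outside
$W_j$, with $\max_j\varphi_j=1$ on $Q$. Put
$$d(a,b):=\max_j|\varphi_j(a)-\varphi_j(b)|,\qquad
w(a,b):=\operatorname{diam}_d[a,b].$$
Each open $d$-ball of radius $4$ with center in $Q$ lies in some $W_j$. By
Lemma~\ref{l1}, $w$ is continuous on $\bigcup W_j\times W_j$. On $[a,b]$, the
function $z\mapsto w(a,z)-w(z,b)$ is continuous and non-decreasing, $\le0$ at
$a$, and $\ge0$ at $b$. Hence
\begin{align*}
\Mid(a,b)&:=\{z\in[a,b]\mid w(a,z)=w(z,b)\},\\
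H(a,b)&:=\{z\in[a,b]\mid w(a,z)\le w(z,b)\}
\end{align*}
are segments, and both have closed graphs. Note that $\Mid(a,b)=\Mid(b,a)$,
and that $H(a,b)$ contains $a$ and $\Mid(a,b)$.

\medskip\noindent{\it Step 2: A bound for chains.}
Consider sequences $a_0,\ldots,a_n$ in $Q$ with
\begin{equation}\label{long}
d(a_{i-1},a_i)\le1\le w(a_{i-1},a_i)\quad(0<i\le n),\qquad
a_i\in[a_{i-1},a_{i+1}]\quad(0<i<n).
\end{equation}
These are closed conditions. If such sequences existed for all $n$, the
compactness of $Q^{\mathbb N}$ would yield an infinite one. By (\ref{chain}),
its concatenation would be an immersion with values in $R$. It would be a ray,
since each piece has diameter $\ge1$. As $M$ is disprisoning, we can fix
$n=2m\ge4$ such that no sequence satisfies (\ref{long}).

\medskip\noindent{\it Step 3: The midpoint system.}
For $p\in P$ and $a=(a_1,\ldots,a_{n-1})$, put $a_0:=x$ and $a_n:=p$. Let
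$O\subset P\times M^{n-1}$ be given by
\begin{equation}\label{O}
d(a_i,Q)<1,\qquad d(a_{i-1},a_i)<1\qquad(0<i\le n).
\end{equation}
The corresponding weak inequalities define a compact set, on which any three
consecutive $a_i$ lie in some $W_j$. Let $G$ consist of the $(p,a,z)$ with
$(p,a)$ in this compact set and
$$z_i\in\Mid(a_{i-1},a_{i+1})\qquad(0<i<n).$$
For a solution $(p,a)$, the number $c:=w(a_{i-1},a_i)$ does not depend on $i$.
If $c=0$, then $d(x,a_i)=0$ for all $i$. So $(p,a)\in O$, and $x,p$ are joined
by a segment. If $c>0$, then (\ref{chain}) gives a geodesic from $x$ to $p$
through the $a_i$. Hence $a_i\in Q$, and Step~2 gives $c<1$. Again
$(p,a)\in O$.

Thus $(O,G)$ is a system without solutions over $y$. We fix a mesh which is
fine enough for this system, for its restrictions to $x$ and $y$, and for the
finitely many systems below. The index of $(O,G)$ vanishes at $y$. Since $P$
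is connected, it vanishes at $x$.

\medskip\noindent{\it Step 4: Reversal of loops.}
Let $p=x$. The reversal $i\mapsto n-i$ acts on the data (\ref{data}). To
describe the fixed sets, take the variables $a_1,\ldots,a_m$, with $a_0:=x$
and $a_{m+1}:=a_{m-1}$. Let $O^+$ be given by (\ref{O}) for $0<i\le m$. Over
the compact set given by the weak inequalities, define $G_1,G_2,G_3$ by
$$z_i\in\Mid(a_{i-1},a_{i+1}),\qquad z_i\in H(a_{i-1},a_{i+1}),\qquad
z_i=a_{i-1},$$
respectively, where $0<i\le m$. Then $G_1\subset G_2\supset G_3$. A solution
of $G_2$ satisfies $a_m=a_{m-1}$ and
$$w(a_0,a_1)\le w(a_1,a_2)\le\cdots\le w(a_{m-1},a_m)=0,$$
so it lies in $O^+$. Hence the $(O^+,G_\nu)$ are systems, and by
Proposition~\ref{p4}(b), they have the same index.

Each inequality in (\ref{O}) involves only one variable or two adjacent ones.
Therefore, a symmetric tuple $\xi$ satisfies $\{x\}\times r(\xi)\subset O$ if
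and only if $r(\xi_1,\ldots,\xi_m)\subset O^+$. So the fixed part of the data
(\ref{data}) over $x$ is precisely the data of $(O^+,G_1)$. By
Proposition~\ref{p3} and Step~3, the index of $(O^+,G_3)$ is $0$.

\medskip\noindent{\it Step 5: The constant loop.}
Let $A$ be a compact convex neighbourhood of $x$ in some $W_j$, of
$d$-diameter $<1$, and put $O':=(\operatorname{int}A)^m\subset O^+$. Over
$A^m$, define $G_4,G_5,G_6$ by
$$z_i=a_{i-1},\qquad z_i\in[x,a_{i-1}],\qquad z_i=x,$$
respectively. Then $G_3\supset G_4\subset G_5\supset G_6$. By induction on
$i$, the only solution of each of these four is $(x,\ldots,x)\in O'$. By
Proposition~\ref{p4}(b), the index of $(O^+,G_3)$ equals that of $(O',G_6)$,
which is $1$ by Proposition~\ref{p4}(c). This contradicts Step~4. \bx

\head{Corollary.} {\it In a compact connected manifold without rays, any two
points are joined by a geodesic.}

\section{The Lokal-global-Prinzip}

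We consider three conditions on a manifold $Y$. The first two define the
geodesic manifolds of \cite{RS}.
\begin{enumerate}
\item[(G1)] Every finite subset of $Y$ has a compact closed convex hull.
\item[(G2)] Whenever $C$ is compact and $C\ra Y$ is \'etale and generated by
$\{c,c'\}$, no proper connected subset of $C$ contains $c$ and $c'$.
\item[(G2$'$)] Whenever $C$ is compact and $C\ra Y$ is \'etale and generated
by $\{c,c'\}$, there is no ray in $C$.
\end{enumerate}

\begin{prop}\label{p5}
If $Y$ satisfies {\rm (G2)} or is disprisoning, then $Y$ satisfies
{\rm (G2$'$)}.
\end{prop}

\pf The second case follows from Proposition~\ref{p1}. Under (G2), every point
of the continuum $C$ other than $c,c'$ is a cut point. So $C$ is a compact
linear continuum (\cite{Wi}, \S28). A locally injective continuous map from a
linear continuum to $C$ is monotone, and thus has a limit. \bx

We retain the minimization argument from \cite{RS}, Theorem~1.

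\begin{lem}\label{l4}
Let $e\colon C\ra Y$ be an immersion, and let $c,c'$ lie in a compact
connected convex subset of $C$. Then they lie in such a subset $A$ for which
$e|_A$ is \'etale and generated by $\{c,c'\}$.
\end{lem}

\pf The intersection of a chain of compact connected convex sets is again of
this kind. By Zorn's lemma, there is a minimal one, $A$, containing $c$ and
$c'$. For each chart $U$ of $C$, the set $U\cap A$ is convex in $U$. So $e|_A$
is \'etale, and the $U\cap A$ are among the charts of $A$. Hence a convex
subset of $A$ is convex in $C$, and minimality gives the assertion. \bx

\noindent{\bf Remark.} For the identity map of $Y$, this argument does not use
(A). Assume (G1) and (G2), and let $c,c'$ lie in two charts. Apply the lemma
to the component of their closed convex hull which contains them. By (G2),
both segments from $c$ to $c'$ are equal to $A$. So the whole atlas of a
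geodesic manifold is coherent.

\begin{thm}\label{t2}
Let $Y$ be a manifold such that $Y$, or a covering space of $Y$,
\begin{enumerate}
\item satisfies {\rm (G1)} and {\rm (G2$'$)}, or
\item is locally compact, pseudoconvex, and disprisoning.
\end{enumerate}
If $e\colon C\ra Y$ is a semiproper immersion with $C$ connected, any two
points of $C$ are joined by a geodesic in $C$. Consequently, every admissible
map from a connected space to $Y$ has a weakly convex image.
\end{thm}

\pf The second assertion follows from the first, since $e$ maps geodesics to
geodesics.

Assume that $Y$ satisfies (a). Join $c,c'\in C$ by a finite chain of segments,
and let $K$ be the closed convex hull of the images of their end points. By
(G1), $K$ is compact. The convex set $e^{-1}(K)$ contains the chain, and the
component containing it is compact and convex. Let $A$ be as in
Lemma~\ref{l4}. By (G2$'$) and the corollary of Theorem~\ref{t1}, there is a
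geodesic from $c$ to $c'$ in $A$.

Assume that $Y$ satisfies (b). Then $C$ is disprisoning by
Proposition~\ref{p1}. If $K$ is a compact neighbourhood of $e(c)$, the
component of $c$ in $e^{-1}(K)$ is a compact neighbourhood of $c$, as $C$ is
locally connected. So $C$ is locally compact, and every compact subset of $C$
lies in a compact connected set $P$. Let $Q\supset e(P)$ be a compact set
containing all geodesics with end points in $e(P)$. The component of
$e^{-1}(Q)$ which contains $P$ is compact, and it contains all geodesics with
end points in $P$. Thus $C$ is pseudoconvex, and Theorem~\ref{t1} applies.

Finally, let $\kappa\colon Y'\ra Y$ be a covering such that $Y'$ satisfies (a)
or (b). A component $C'$ of $C\times_YY'$ is a covering space of $C$. Working
over evenly covered charts, we see that both projections $C'\ra C$ and
$e'\colon C'\ra Y'$ are immersions. For a compact set $K\subset Y'$, a
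component of $e'^{-1}(K)$ is a closed subset of $D\times K$ for some component
$D$ of $e^{-1}(\kappa(K))$. So $e'$ is semiproper. By the above, any two
points of $C'$ are joined by a geodesic, and we project it to $C$. \bx

By Propositions~\ref{p2} and~\ref{p5}, this gives the principle stated in the
introduction, and in particular, the following

\head{Corollary.} {\it Let $f\colon X\ra Y$ be a locally convex map from a
connected space to an arbitrary geodesic manifold. If $X^f$ is Hausdorff and
$f^\#$ is closed, then $f(X)$ is weakly convex.}

\medskip
To pass from weak convexity to convexity, we use a form of the straightness
axiom of abstract convexity (cf.\ \cite{vV}).

\begin{Definition}\rm
A convexity space is {\em straight} if $a_1\in[a_0,a_2]$, $a_2\in[a_1,a_3]$,
and $a_1\ne a_2$ imply that $a_2\in[a_0,a_3]$.
\end{Definition}

\begin{thm}\label{t3}
For a convexity space $Y$ which is locally compact or satisfies {\rm (G1)},
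the following are equivalent.
\begin{enumerate}
\item $Y$ is straight.
\item Every semiproper immersion of a connected space into $Y$ is injective
and has a convex image.
\item Every closed connected locally convex subset of $Y$ is convex.
\end{enumerate}
\end{thm}

\pf (a) $\Rightarrow$ (b): Let $\gamma$ be a non-constant geodesic in $Y$.
Subdivide its domain by $t_0<\cdots<t_n$ such that each $[t_{i-1},t_{i+1}]$ is
mapped homeomorphically onto $[a_{i-1},a_{i+1}]$, where $a_i:=\gamma(t_i)$. If
$\gamma$ maps $[t_0,t_i]$ homeomorphically onto $[a_0,a_i]$, straightness
gives $a_i\in[a_0,a_{i+1}]$, and so the same holds for $i+1$. Hence every
geodesic is a homeomorphism onto a segment. By Lemma~\ref{l1}, $Y$ is
pseudoconvex.

Suppose that a ray $\rho$ starting at $a$ stays in a compact set, and let $b$
be a cluster point at its open end. For $s<t$ we have $\rho(s)\in[a,\rho(t)]$.
Lemma~\ref{l1} gives $\rho(s)\in[a,b]$. So $\rho$ is a monotone map into
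$[a,b]$ and has a limit, a contradiction. Thus $Y$ is disprisoning, and
Theorem~\ref{t2} applies to any immersion $e\colon C\ra Y$ as in (b). Distinct
points $c,c'\in C$ are therefore joined by a geodesic $\gamma$. As $e\gamma$
is a homeomorphism onto a segment, $e(c)\ne e(c')$ and
$[e(c),e(c')]\subset e(C)$.

(b) $\Rightarrow$ (c): Apply (b) to the inclusion.

(c) $\Rightarrow$ (a): The image of an injective geodesic is closed,
connected, and locally convex. By (c), it contains the segment between its end
points, and so coincides with it. Suppose that a geodesic $\gamma$ is not
injective. By local injectivity, the pairs $s<t$ with $\gamma(s)=\gamma(t)$
form a compact set. Choose one with $t$ minimal. For $s<u<v<t$, we get
$\gamma(u)\in[\gamma(s),\gamma(v)]$. Letting $v$ tend to $t$, we obtain
$\gamma(u)=\gamma(s)$, contrary to the choice of $t$. So every geodesic runs
through a segment. Now let $a_0,\ldots,a_3$ be as in the definition of
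straightness. If $a_0=a_1$ or $a_2=a_3$, there is nothing to prove. Otherwise,
(\ref{chain}) gives a geodesic through the four points, whence
$a_2\in[a_0,a_3]$. \bx

For these targets, the separation hypothesis has a simple meaning.

\head{Corollary.} {\it Let $Y$ be a straight convexity space which is locally
compact or satisfies {\rm (G1)}. Let $f\colon X\ra Y$ be locally convex, with
$X$ connected and $f^\#$ closed. Then $X^f$ is Hausdorff if and only if $f$ is
open onto its image. In this case, $f(X)$ is convex.}

\medskip
\pf If $X^f$ is Hausdorff, $f^\#$ is a closed embedding with convex image by
Proposition~\ref{p2} and Theorem~\ref{t3}, and $q^f$ is open. Conversely, if
$f$ is open onto its image, the image of the neighbourhood filter of $x$
depends only on $f(x)$. So $f^\#$ is injective, and $X^f$ is Hausdorff. \bx

Each of the next three targets is covered by Theorem~\ref{t2}, and each
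violates a different axiom of a geodesic $q$-manifold.

\head{Example 3.} Every Hausdorff locally convex vector space is straight and
satisfies (G1). This includes the spaces containing $\R^{(\aleph_0)}$, which
are not star-finite (\cite{RS}, Example~4).

\head{Example 4.} Round off the tip of a circular cone, opening upwards, to
get a smooth convex surface of revolution. Let $Y$ be the compact part below a
large height. The height is convex along geodesics, so small convex
neighbourhoods \cite{Wh} make $Y$ into a manifold. A ray in $Y$ would
accumulate on a horizontal geodesic, and there is none. Thus (G1) and (G2$'$)
hold. Two interior points on opposite generators, far from the tip, are joined
by two straight segments in the flat part. If we admit thin rectangles around
these segments as charts, (G2) fails by the remark after Lemma~\ref{l4}.

\head{Example 5.} Put $\omega:=1+\frac{i}{10}$, and give $Y=\R\times\C$ the
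affine connection with geodesic equations $\ddot t=0$ and
$\ddot u=-\omega^2\dot t^2u$. Since $\sin\omega\ell\ne0$ for real $\ell\ne0$,
two points are joined by a unique geodesic, which depends continuously on
them. By \cite{Wh}, the convex open sets form a basis. So $Y$ is a straight,
locally compact convexity space. Put $c:=(2\cos\frac{\omega\pi}{2})^{-1}$. A
convex set containing $(\pm\pi,0)$ and $(0,u)$ contains $(-\frac\pi2,0)$ and
$(\frac\pi2,cu)$, hence also $(0,c^2u)$. As
$|c|=(2\sinh\frac{\pi}{20})^{-1}>1$, (G1) fails.

\section{Limits of the principle}

We finally show that weak convexity can fail in a convexity space if either
the compactness assumption or straightness is dropped from Theorem~\ref{t3}.
In particular, neither (G1) nor (G2$'$) can be omitted from
Theorem~\ref{t2}(a), and neither local compactness nor disprisonment from
Theorem~\ref{t2}(b). The punctured plane shows that pseudoconvexity is needed,
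too.

\head{Example 6.} {\it There is a straight metrizable convexity space with a
closed connected locally convex subset which is not weakly convex.}

Let $E$ be the intersection of the real Sobolev spaces $H^k(\R)$, a Fr\'echet
space with Hilbert norms $\|\cdot\|_k$. The derivative $D$ satisfies
$\|Du\|_k\le\|u\|_{k+1}$. For $0\le t\le3$, put
$$\alpha(t):=\min(t-1,0)^3,\qquad\beta(t):=\max(t-2,0)^3,\qquad
B_t:=\begin{pmatrix}t&\alpha(t)D\\ \beta(t)D&t\end{pmatrix}.$$
Then $B_t-B_s=(t-s)M_{s,t}$, where
$$M_{s,t}=\begin{pmatrix}1&aD\\ bD&1\end{pmatrix},\qquad
M_{s,t}^{-1}=(1-abD^2)^{-1}\begin{pmatrix}1&-aD\\ -bD&1\end{pmatrix}.$$
Here $a,b\ge0$ are the difference quotients of $\alpha,\beta$, extended
continuously to $s=t$. The operator $(1-abD^2)^{-1}$ is the Fourier multiplier
$(1+ab\xi^2)^{-1}\le1$. Hence $M_{s,t}^{\pm1}v$ is continuous in $(s,t,v)$.

In $Y:=[0,3]\times E^2$, take as {\em lines} the graphs of the maps
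$t\mapsto u+B_tv$, together with the affine lines in the sets
$\{t\}\times E^2$. Two distinct points $(s,u)$ and $(t,v)$ lie on a unique
line. We define their segment to be the arc of this line between them:
$$\lambda\longmapsto\bigl(\tau,\;u+\lambda M_{s,\tau}M_{s,t}^{-1}(v-u)\bigr),
\qquad\tau=s+\lambda(t-s),\quad0\le\lambda\le1.$$
This is continuous in all variables, also for $s=t$. By the uniqueness of
lines, segments are convex and straightness holds.

It remains to find small convex neighbourhoods. Translations of $E^2$ preserve
lines, so consider a point $(t_0,0)$. Assume that $t_0<2$; the case $t_0>1$ is
symmetric. On the convex set $\{t<2\}$, define
$$\psi(t,u_1,u_2):=\|u_1\|_k+3\|u_2\|_{k+1}^2+3(t-t_0)^2 .$$
This is convex on the lines with constant $t$. On the other lines, $u_2'$ is
constant and $u_1''=\alpha''Du_2'$, with $|\alpha''|\le6$. Put
$\nu:=\|u_2'\|_{k+1}$. If $\|u_1\|_k$ is replaced by a linear functional of
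norm $\le1$, the second derivative of $\psi$ is at least $-6\nu+6\nu^2+6>0$.
Taking the supremum, we see that $\psi$ is convex on all lines. So the sets
$\{\psi<\varepsilon\}$, for varying $k$ and $\varepsilon$, form a basis of
convex open neighbourhoods. Thus $Y$ is a straight convexity space. As in the
proof of Theorem~\ref{t3}, its geodesics are segments, and it is pseudoconvex
and disprisoning.

Let $K\subset E$ be the closed subspace of functions supported in $[0,1]$, and
$A:=[0,3]\times K^2$. If $s,t<2$ or $s,t>1$, then $ab=0$, so $M_{s,t}^{\pm1}$
are differential operators and preserve $K^2$. Hence the closed connected set
$A$ is locally convex. Suppose that it contains the segment
$t\mapsto(t,(B_t-B_0)u)$ from $(0,0)$ to $(3,v)$. Taking $t=1$, we get
$u\in K^2$. Taking $t=3$, we get $v_1+v_2=(3+D)(u_1+u_2)$, and therefore
$\int e^{3x}(v_1+v_2)\,dx=0$. This fails for suitable $v\in K^2$. So $A$ is
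not weakly convex.

\head{Example 7.} {\it There is a compact metrizable convexity space with a
closed connected locally convex subset which is not weakly convex.}

Let $T:=(\C\setm\{0\})/2^{\Z}$ be the Hopf torus, whose geodesics are the
images of straight segments in $\C\setm\{0\}$. No geodesic joins the classes
of $1$ and $-1$. We measure lengths by a multiple of $|dz|/|z|$, so large that
two points are joined by at most one geodesic of length $\le4$. Let $Y$ be the
cone obtained from $T\times[0,\infty]$ by collapsing $T\times\{\infty\}$ to an
apex.

Two points on a generator $\{z\}\times[0,\infty]$ are joined along it. Now
consider $(z_0,u_0)$ and $(z_1,u_1)$ with $z_0\ne z_1$ and $u_0,u_1<\infty$.
If no geodesic of length $<4$ joins $z_0$ and $z_1$, the segment runs along
the two generators through the apex. Otherwise, let
$\gamma\colon[0,\ell]\ra T$ be this geodesic, parametrized by arc length. The
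segment is then the graph over $\gamma$ of the function
\begin{equation}\label{par}
u(\lambda\ell)=(1-\lambda)u_0+\lambda u_1+k\ell^2\lambda(1-\lambda),
\qquad0\le\lambda\le1.
\end{equation}
Here $k:=0$ if $u_0=u_1=0$ and $\ell\le2$. In all other cases, $k$ is the
positive root of
\begin{equation}\label{root}
h(k):=\frac{1+4k}{1+k}
=\frac{\ell^2}{4}+\frac{u_0+u_1}{2k}+\frac{(u_1-u_0)^2}{4k^2\ell^2}.
\end{equation}
The left side increases strictly from $1$ to $4$, and the right side does not
increase. So the root exists and is unique, and $k$ is a continuous function
of $(\ell,u_0,u_1)$ for $0<\ell<4$. Equation (\ref{root}) is equivalent to
\begin{equation}\label{int}
u'^2+4ku=4k^2h(k),
\end{equation}
where the left side is constant along (\ref{par}). Hence subarcs of segments
are segments.

Next we check continuity in the limiting cases. As $Y$ is compact, it suffices
to show that the relation $y\in[y_0,y_1]$ is closed. If $\ell\ra0$ with
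$u_0,u_1$ bounded, (\ref{root}) shows that $k\ell$ is bounded. So
$k\ell^2\ra0$, and the segments approach the one on the generator. If
$\ell\ra4$, then $k\ra\infty$. In this case, and also if $u_0$ or $u_1$ tends
to $\infty$, (\ref{par}) shows that all limit points lie on the generators,
between a limiting end point and the apex, as required. For segments which run
along generators, closedness is clear.

The sets $\{u>c\}$ are convex neighbourhoods of the apex. At another point
$(z_*,u_*)$, put $\psi(z,u):=\rho(z)+(u-u_*)^2$, where $\rho$ is the squared
Riemannian distance from $z_*$. The geodesics of $T$ have bounded Riemannian
curvature, so $\rho''\ge1$ along them near $z_*$. By (\ref{int}), we have
$|u''|=2k\le2u+|u'|$. Therefore,
$$\psi''\ge1+2u'^2-2|u-u_*|\,(2u+|u'|)>0$$
along the graphs (\ref{par}) in a neighbourhood of $(z_*,u_*)$. Moreover,
$\psi$ is convex along the generators. Segments with end points close to
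$(z_*,u_*)$ stay in this neighbourhood. So the sets $\{\psi<\varepsilon\}$ are
convex for small $\varepsilon$, and $Y$ is a convexity space.

Short segments between points of $T\times\{0\}$ are geodesics of $T$. Hence
$T\times\{0\}$ is closed, connected, and locally convex, and the geodesics of
$Y$ contained in it are those of $T$. It is therefore not weakly convex.

\head{Remark.} For general manifolds, the conditions of Theorem~\ref{t2} are
sufficient, and we do not claim that they are necessary. Nor do we claim to
subsume the metric theorems of \cite{BOR,BW,RC}, where length or curvature
takes the place of these conditions.

\end{document}
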